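\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\B}{\mathbf{B}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hf}{\tfrac12}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}
\title[Quasi-ribbon crystals and points on a line]
{Quasi-ribbon crystals for general linear Lie superalgebras and points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwon's theorem that, for a Borel subalgebra of
$\gl_{n|n}$ whose simple roots are all isotropic, the connected components of
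the crystal of words are the crystals of quasi-ribbon tableaux. A word is drawn
as a set of points on a line, so that each Kashiwara operator reflects the point
nearest to a fixed center. The components are then the possible orders of the
points. We also obtain a short proof of the algebraic characterization of super
quasi-symmetric polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Gessel's fundamental quasi-symmetric functions \cite{G} are indexed by
compositions and form a basis of the ring $QSym$. Krob and Thibon
\cite{KT97,KT99} interpreted them as characters of a degenerate quantum group,
with quasi-ribbon tableaux in the role of Young tableaux. Kwon \cite{Kw} found
another interpretation in the crystal base theory of Benkart, Kang, and
Kashiwara \cite{BKK}. He considered a Borel subalgebra of $\gl_{n|n}$ having only
isotropic simple roots. His main theorem says that every connected component in
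a tensor power of the natural crystal is isomorphic to the crystal $\B(\alpha)$
of super quasi-ribbon tableaux of a unique composition shape $\alpha$. Moreover,
$\B(\alpha)$ is generated by a single highest weight element, and it occurs once
for each standard ribbon tableau of shape $\alpha$
\cite[Theorems 3.1 and 3.7, Corollaries 3.4 and 3.5]{Kw}.

In this note we derive all of these statements, in finite and infinite rank,
from one observation. Shift the $k$th letter of a word by a small multiple of
$k$, to the left or to the right according to the parity of the letter. A
Kashiwara operator then reflects the point nearest to a certain center, and this
is the only point which can be reflected without passing another one. Hence the
arrows of the crystal are exactly the one-step changes of a letter which keep the
points in order (Lemma \ref{reflection}). The words with a given order are the
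quasi-ribbon tableaux of one shape, and the theorem follows.

We know of two earlier arguments, both in \cite{Kw}. The first checks that
$\B(\alpha)$ is stable under the Kashiwara operators and finds a raising operator
by a discussion of parities. It then shows that an insertion algorithm is
bijective, commutes with the operators, and has an invariant recording tableau.
The commutation has eight cases, one of which is written out. The second argument
is implicit in \cite[Section 4.1]{Kw} and is the closest to ours. It replaces
insertion by three other verifications: enriched $P$-partitions are stable under
the operators, their decomposition by linear extensions commutes with the
operators, and the crystal of a chain agrees with $\B(\alpha)$. It still relies
on the first argument for connectedness. In our proof one computation of a
distance replaces all of these verifications. Since it describes the arrows
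without reference to a reading word, connectedness reduces to lowering one entry
at a time.

The order of our points is not new. It is the standardization with alternating
tie-breaking used by Stembridge \cite[Lemma 2.1]{St97} and in \cite{HHLRU,Kw}.
Operators preserving a standardization also occur in the quasi-crystals of Cain
and Malheiro \cite{CM17,CM18} and Maas-Gari\'epy \cite{MG}, and in the work of
Gillespie, Levinson, and Purbhoo \cite[Section 3]{GLP} on shifted tableaux. The
shifted points are a discrete form of the tent map description of shelf shuffles
by Diaconis, Fulman, and Holmes \cite[Section 3.1]{DFH}. Our contribution is to
recognize the isotropic Kashiwara operators as reflections in this picture.

Section 2 recalls the crystal of words. Section 3 contains the whole proof of the
main theorem, which uses only the definition of that crystal. The remaining
sections give applications: Section 4 treats enriched $P$-partitions and tensor
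products, and Section 5 treats the ring of characters and its characterization.

\section{Crystal graphs of words}

Let $\N=\{\hf,1,\tfrac32,2,\ldots\}$ and $s(b)=(-1)^{2b}$. A letter $b$ is called
\emph{even} if $b\in\Z$ and \emph{odd} otherwise. Fix $n\in\N\cup\{\infty\}$, and
put
\[
\A=\{\,b\in\N\mid b\leq n\,\},\qquad I=\{\,i\in\A\mid i+\hf\in\A\,\}.
\]
Let $\gl_\A$ be the general linear Lie superalgebra of the superspace with
ordered basis $\A$. It is $\gl_{n|n}$ when $n$ is an integer. The simple roots of
its upper triangular Borel subalgebra are $\beta_i=\epsilon_i-\epsilon_{i+1/2}$
($i\in I$). They are isotropic for the form
$(\epsilon_a,\epsilon_b)=s(a)\delta_{ab}$.

The crystal of the natural representation is $\A$, with arrows
$i\stackrel{i}{\to}i+\hf$. We write the elements of $\A^{\otimes r}$ as words
$w=w_1\cdots w_r$, of weight $\wt(w)=\sum_k\epsilon_{w_k}$. The tensor product
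rule of \cite{BKK}, in the conventions of \cite[Section 2.1]{Kw}, is as follows.
For even $i$, the Kashiwara operators $e_i,f_i$ act on $u\otimes v$ through $u$
if $(\beta_i,\wt u)\neq0$, and through $v$ otherwise. For odd $i$, they act
through $v$ if $(\beta_i,\wt v)\neq0$, and through $u$ otherwise. Now
$(\beta_i,\wt u)$ is $s(i)$ times the number of letters of $u$ in $\{i,i+\hf\}$.
So the rule amounts to the following, which may be taken as a definition.
\begin{itemize}
\item[($*$)] Among the letters of $w$ in $\{i,i+\hf\}$, select the leftmost if
$i$ is even and the rightmost if $i$ is odd. If the selected letter is $i$, then
$f_i$ changes it to $i+\hf$. If it is $i+\hf$, then $e_i$ changes it to $i$. In
all other cases the operator gives $\mathbf 0$.
\end{itemize}

The crystal graph has an arrow $w\stackrel{i}{\to}w'$ when $f_iw=w'$, or
equivalently $e_iw'=w$. The functions $\varepsilon_i$ and $\varphi_i$ count the
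incoming and outgoing arrows of color $i$. Thus an isomorphism of crystals is a
weight-preserving isomorphism of colored oriented graphs. Two elements are
\emph{equivalent} if some isomorphism of their connected components takes one to
the other. The empty word is a component by itself, attached to the empty
composition, and we assume $r\geq1$ in Section 3.

\section{Quasi-ribbon crystals}

\subsection{Words as points on a line}
Fix $0<\delta<\frac1{4r}$. To a word $w=w_1\cdots w_r$ we attach the real numbers
\begin{equation}\label{points}
x_k=w_k-s(w_k)\,k\delta\qquad(1\leq k\leq r).
\end{equation}
They are distinct, and $|x_k-w_k|<\frac14$. Let $Q(w)=(q_1,\ldots,q_r)$ be the
permutation for which $x_{q_1}<\cdots<x_{q_r}$. It does not depend on $\delta$.
For a permutation $Q$, put $\W(Q)=\{\,w\in\A^{\otimes r}\mid Q(w)=Q\,\}$.

\begin{lem}\label{reflection}
Let $w'$ be obtained from $w$ by changing one letter $w_k=i$ to $i+\hf$. Then
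$f_iw=w'$ if and only if $Q(w')=Q(w)$.
\end{lem}

\begin{proof}
Put $c=i+\frac14$ and $d_j=\frac14+s(i)j\delta$, so that $0<d_j<\hf$. By
\eqref{points},
\[
x_j=c-d_j\quad\text{if }w_j=i,\qquad\qquad x_j=c+d_j\quad\text{if }w_j=i+\hf,
\]
and $|x_j-c|>\hf$ for every other letter. Rule ($*$) selects, among the letters
$i$ and $i+\hf$, the one with the smallest $s(i)j$, that is, with the smallest
$d_j$. Hence $f_iw=w'$ if and only if $x_k$ is the point nearest to $c$.

Passing from $w$ to $w'$ moves $x_k$ from $c-d_k$ to $c+d_k$ and fixes the other
points. This preserves the order if and only if no other point lies between
$c-d_k$ and $c+d_k$, which again says that $x_k$ is nearest to $c$.
\end{proof}

\subsection{Quasi-ribbon tableaux}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_l)$ of $r$, written
$\alpha\vDash r$, let $S(\alpha)=\{\,\alpha_1+\cdots+\alpha_j\mid 1\leq j<l\,\}$.
The \emph{ribbon} $\alpha$ has nodes $1,\ldots,r$, where node $k+1$ lies directly
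below node $k$ if $k\in S(\alpha)$, and directly to its right otherwise. We write
a filling of the ribbon as the sequence of its entries.

A \emph{quasi-ribbon tableau} is a filling $T=(t_1,\ldots,t_r)$ by letters of
$\A$ which increases weakly along rows and down columns, with no odd letter
repeated in a row and no even letter repeated in a column. Equivalently,
\begin{equation}\label{tableau}
t_{k+1}\geq\rho_k(t_k)\qquad(1\leq k<r),
\end{equation}
where $\rho_k(b)$ is the least odd letter $\geq b$ in $\N$ if $k\in S(\alpha)$,
and the least even one otherwise. Let $\B(\alpha)$ be the set of these tableaux,
with $\wt(T)=\sum_k\epsilon_{t_k}$. For $T,T'\in\B(\alpha)$ we draw an arrow
$T\stackrel{i}{\to}T'$ whenever $T'$ is obtained from $T$ by changing one entry
$i$ to $i+\hf$. Define $H_\alpha=(h_1,\ldots,h_r)$ by
\[
h_1=\hf,\qquad h_{k+1}=\rho_k(h_k).
\]

A \emph{standard ribbon tableau} is a filling $Q=(q_1,\ldots,q_r)$ by
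$1,\ldots,r$ which decreases along rows and increases down columns. Let
$RT(\alpha)$ be the set of those of shape $\alpha$. Each permutation $Q$ belongs
to exactly one $RT(\alpha)$, namely that with
$S(\alpha)=\{\,k\mid q_k<q_{k+1}\,\}$, and we call $\alpha$ its shape. The
\emph{$Q$-reading} of a filling $T$ of this shape is the word $w_Q(T)$ whose
$q_k$th letter is $t_k$. The row reading of \cite{Kw}, which takes the rows from
top to bottom and each row from right to left, is one of these readings.

\begin{thm}[Kwon]\label{main}
Let $\alpha\vDash r$.
\begin{itemize}
\item[(1)] For each $Q\in RT(\alpha)$, the set $\W(Q)\cup\{\mathbf0\}$ is stable
under all $e_i,f_i$, and $w_Q:\B(\alpha)\to\W(Q)$ is a weight-preserving
isomorphism of colored oriented graphs. In particular $\B(\alpha)$ is a
$\gl_\A$-crystal, and its structure is the one induced by the row reading.

\item[(2)] $\B(\alpha)$ is non-empty if and only if $h_r\leq n$. In that case
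$H_\alpha$ is its only element killed by all $e_i$, and
\[
\B(\alpha)=\{\,f_{i_1}\cdots f_{i_p}H_\alpha\mid p\geq0,\ i_1,\ldots,i_p\in I\,\}
\setminus\{\mathbf0\}.
\]

\item[(3)] The non-empty crystals $\B(\alpha)$ are pairwise non-isomorphic. The
connected components of $\A^{\otimes r}$ are the non-empty sets $\W(Q)$, and
\[
\A^{\otimes r}=\bigoplus_{\alpha\vDash r}\ \bigoplus_{Q\in RT(\alpha)}\W(Q)
\simeq\bigoplus_{\alpha\vDash r}\B(\alpha)^{\oplus|RT(\alpha)|}.
\]
\end{itemize}
\end{thm}

\begin{proof}
(1) The map $w_Q$ is a weight-preserving bijection from all fillings of $\alpha$
by letters of $\A$ to $\A^{\otimes r}$. By \eqref{points}, the points of $w_Q(T)$
satisfy $x_{q_k}<x_{q_{k+1}}$ if and only if
\[
t_k<t_{k+1},\qquad\text{or}\qquad t_k=t_{k+1}\ \text{ and }\ s(t_k)(q_k-q_{k+1})>0.
\]
Since $q_k>q_{k+1}$ exactly when the two nodes are in the same row, this is
condition \eqref{tableau}. So $w_Q$ maps $\B(\alpha)$ onto $\W(Q)$. Every arrow
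of $\A^{\otimes r}$ changes one letter $i$ to $i+\hf$. By Lemma \ref{reflection},
no arrow enters or leaves $\W(Q)$, and every such change within $\W(Q)$ is an
arrow. These changes correspond to the arrows of $\B(\alpha)$.

(2) Let $T\in\B(\alpha)$ be different from $H_\alpha$, and take the first $k$
with $t_k\neq h_k$. Then $t_k>h_k$, because $h_k$ is the least value allowed at
node $k$. Lowering $t_k$ by $\hf$ respects this bound, and can only weaken the
bound on $t_{k+1}$. We thus obtain an element of $\B(\alpha)$ with an arrow to
$T$. The sum of the entries has decreased, so after finitely many such steps we
reach $H_\alpha$. No entry of $H_\alpha$ can be lowered, so $H_\alpha$ has no
incoming arrow. Finally, $H_\alpha$ belongs to $\B(\alpha)$ exactly when
$h_r\leq n$.

(3) The decomposition into components follows from (1) and (2). An isomorphism
$\B(\alpha)\to\B(\alpha')$ takes $H_\alpha$ to $H_{\alpha'}$ by (2), so these two
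weakly increasing sequences have the same weight and are equal. Since
$S(\alpha)=\{\,k\mid h_{k+1}\text{ is odd}\,\}$, we get $\alpha=\alpha'$.
\end{proof}

\subsection{Crystal equivalence}
For a word $w$ with $Q(w)=(q_1,\ldots,q_r)$, let $P(w)=(w_{q_1},\ldots,w_{q_r})$,
placed in the shape of $Q(w)$.

\begin{cor}
The map $w\mapsto(P(w),Q(w))$ is a bijection from words to pairs consisting of a
quasi-ribbon tableau and a standard ribbon tableau of the same shape. The tableau
$P(w)$ is the unique quasi-ribbon tableau equivalent to $w$.
\end{cor}

\begin{proof}
On $\W(Q)$ the map $P$ is the inverse of $w_Q$, so Theorem \ref{main} gives
everything except uniqueness. Equivalent tableaux have the same shape by Theorem
\ref{main}(3). They also have the same weight, so they are equal.
\end{proof}

These tableaux agree with the ones defined by insertion in
\cite[Section 3.2]{Kw}. To insert a letter $b$ into $T=(t_1,\ldots,t_r)$, one
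finds the first $k$ with $t_k\geq b$ if $b$ is even, or with $t_k>b$ if $b$ is
odd, taking $k=r+1$ if there is none. One cuts the ribbon before node $k$ and
rejoins it through a new node containing $b$, placed below its predecessor and to
the left of its successor. The recording tableau receives $r+1$ in the new node.

\begin{prop}
Inserting $b$ into $(P(w),Q(w))$ gives $(P(wb),Q(wb))$.
\end{prop}

\begin{proof}
The new point $b-s(b)(r+1)\delta$ precedes the other points with letter $b$ if
$b$ is even, and follows them if $b$ is odd. It is therefore the $k$th point from
the left. In $Q(wb)$ the entry $r+1$ exceeds its neighbors, so it lies below its
predecessor and to the left of its successor.
\end{proof}

\begin{ex}
For $w=\tfrac32\ 1\ \hf\ \tfrac32\ 1$ we have $x_3<x_5<x_2<x_1<x_4$. Thus
$\alpha=(1,3,1)$ and
\[
P(w)=\begin{array}{ccc}\hf&&\\[2pt]1&1&\tfrac32\\[2pt]&&\tfrac32\end{array},\qquad
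Q(w)=\begin{array}{ccc}3&&\\[2pt]5&2&1\\[2pt]&&4\end{array},\qquad
H_\alpha=\begin{array}{ccc}\hf&&\\[2pt]\hf&1&1\\[2pt]&&\tfrac32\end{array}.
\]
The operator $e_1$ reflects $x_1$ in $\frac54$, and then $e_{1/2}$ reflects $x_5$
in $\frac34$. The result $1\ 1\ \hf\ \tfrac32\ \hf$ is the $Q(w)$-reading of
$H_\alpha$.
\end{ex}

\section{Enriched $P$-partitions}

Let $(P,\gamma)$ be a poset with an injective labeling by integers. Name its
elements $1,\ldots,r$ in decreasing order of their labels, and regard a map
$P\to\A$ as a word $w$. It is an \emph{enriched $(P,\gamma)$-partition}
\cite{St97} if $j<_Pk$ implies $w_j\leq w_k$, where equality requires
$\gamma(j)<\gamma(k)$ for an even letter and $\gamma(j)>\gamma(k)$ for an odd
one. Let $\mathcal E(P,\gamma)$ be the set of these words. We recover
\cite[Theorem 4.1, Corollary 4.4, Proposition 4.7]{Kw}.

\begin{cor}\label{poset}
$\mathcal E(P,\gamma)$ is the direct sum of the crystals $\W(Q)$ over the linear
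extensions $Q$ of $P$. In particular, for $\alpha\vDash r$, $Q\in RT(\alpha)$ and
$Q'\in RT(\alpha')$,
\[
\B(\alpha)\otimes\B(\alpha')\simeq\bigoplus_{Q''}\W(Q''),
\]
where $Q''$ runs over the shuffles of $(q_1,q_2,\ldots)$ and
$(q'_1+r,q'_2+r,\ldots)$.
\end{cor}

\begin{proof}
The defining condition says that $j<_Pk$ implies $x_j<x_k$, that is, $Q(w)$ is a
linear extension of $P$. If $P$ is the disjoint union of the two indicated
chains, then $\mathcal E(P,\gamma)=\W(Q)\otimes\W(Q')$.
\end{proof}

\section{Super quasi-symmetric functions}

\subsection{Characters}
The character of a set $C$ of words is $\ch C=\sum_{w\in C}z_{w_1}z_{w_2}\cdots$.
Let $R_\A$ be the $\Z$-span of the characters of the connected components of all
tensor powers of $\A$. It is a ring, since a tensor product of two components is
a finite union of components. For $\A=\N$, the series $\ch\B(\alpha)$ is the sum
of $z_{t_1}\cdots z_{t_r}$ subject to \eqref{tableau}, which is the definition of
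the super fundamental quasi-symmetric function of \cite{HHLRU}.

\begin{cor}
The characters $\ch\B(\alpha)$ form a $\Z$-basis of $R_\N$, and $R_\N\cong QSym$.
\end{cor}

\begin{proof}
They span $R_\N$ by Theorem \ref{main}. Setting $z_b=0$ for all odd $b$ is a ring
homomorphism which sends $\ch\B(\alpha)$ to
\[
F_\alpha=\sum_{\substack{1\leq t_1\leq\cdots\leq t_r,\ t_k\in\Z\\
k\in S(\alpha)\,\Rightarrow\,t_k<t_{k+1}}}z_{t_1}\cdots z_{t_r}.
\]
The $F_\alpha$, including $F_\emptyset=1$, form a $\Z$-basis of $QSym$ \cite{G}.
Both assertions follow.
\end{proof}

\subsection{An algebraic characterization}
Lemma \ref{reflection} also leads to a short proof of the other result announced
in the abstract of \cite{Kw}. The original proof uses a classification of
crystals for a larger alphabet, a factorization of their characters, and
Stembridge's theorem on super symmetric polynomials \cite{St85}. We use instead
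the leading monomial argument familiar from symmetric polynomials.

Let $n$ be finite and $m\geq0$. Form $\A_m$ by adding to $\A$ the $m$ even
letters $1-m,\ldots,-1,0$, which are called $-m,\ldots,-1$ in \cite{Kw}. A color
$i$ with $i,i+\hf\in\A_m$ is isotropic and acts by ($*$). Lemma \ref{reflection}
holds for these colors with the same proof. For $1-m\leq a<0$ the operators are
the usual ones of type A. In the subword on $\{a,a+1\}$ one repeatedly cancels an
$a$ immediately followed by $a+1$. Then $f_a$ raises the leftmost remaining $a$,
and $e_a$ lowers the rightmost remaining $a+1$. The ring $R_{\A_m}$ is defined as
before.

\begin{thm}[{\cite[Theorem 6.6]{Kw}}]
A polynomial $g\in\Z[\,z_b\mid b\in\A_m\,]$ belongs to $R_{\A_m}$ if and only if
\begin{itemize}
\item[(1)] $g$ is symmetric in $z_{1-m},\ldots,z_0$,
\item[(2)] $g|_{z_i=-z_{i+1/2}=t}$ does not depend on $t$, for each isotropic
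color $i$.
\end{itemize}
\end{thm}

\begin{proof}
A string of color $a<0$ has character symmetric in $z_a,z_{a+1}$. For an
isotropic color $i$, the words containing $i$ or $i+\hf$ are paired by arrows,
and each pair contributes a multiple of $z_i+z_{i+1/2}$. So the character of a
component satisfies (1) and (2).

Conversely, let $g\neq0$ satisfy (1) and (2). Let $z^\mu$ be its leading monomial
in the lexicographic order with $z_a>z_b$ for $a<b$. By (1),
$\mu_{1-m}\geq\cdots\geq\mu_0$. If $\mu_i=0<\mu_{i+1/2}$, then the substitution
in (2) must cancel $z^\mu$ against monomials obtained from it by replacing some
factors $z_{i+1/2}$ with $z_i$. These are larger, which is impossible. So the
support of $\mu$ is an initial segment of $\A_m$. It suffices to find, for every
$\mu$ with these two properties, an element of $R_{\A_m}$ with leading term
$z^\mu$. We can then subtract a multiple of it from $g$ and use induction on the
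leading monomial.

Splitting the partition $(\mu_{1-m},\ldots,\mu_0)$ into columns, and attaching
the rest of $\mu$ to the first column, writes $\mu$ as a sum of vectors with the
same two properties. Since $R_{\A_m}$ is a ring, we may therefore assume that
$\mu_b\leq1$ for $b\leq0$, and also that $\mu\neq0$. Let $h_1\leq\cdots\leq h_r$
be the sequence of weight $\mu$. Choose a permutation $Q$ with $q_k<q_{k+1}$
exactly when $h_{k+1}$ is not a positive integer. As in Theorem \ref{main}(1),
the words over $\A_m$ with $Q(w)=Q$ are the $Q$-readings of the quasi-ribbon
tableaux over $\A_m$ of the shape of $Q$. The sequence $(h_k)$ is the tableau in
which each entry is the least one allowed by its predecessor. Hence the character
of this set $\W(Q)$ has leading term $z^\mu$.

It remains to see that $\W(Q)$ is a union of components. It is stable under the
isotropic operators by Lemma \ref{reflection}. The first $\min(r,m+1)$ nodes of
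the ribbon lie in one column, so the letters $\leq0$ in any $w\in\W(Q)$ increase
strictly from left to right. Thus, for $a<0$, the operators $e_a,f_a$ either kill
$w$ or change its only letter in $\{a,a+1\}$. The latter does not affect $Q(w)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKK} G. Benkart, S.-J. Kang, M. Kashiwara, \emph{Crystal bases for the
quantum superalgebra $U_q(\gl(m,n))$}, J. Amer. Math. Soc. \textbf{13} (2000),
295--331.

\bibitem{CM17} A. J. Cain, A. Malheiro, \emph{Crystallizing the hypoplactic
monoid: from quasi-Kashiwara operators to the Robinson--Schensted--Knuth-type
correspondence for quasi-ribbon tableaux}, arXiv:1601.06390.

\bibitem{CM18} A. J. Cain, A. Malheiro, \emph{Crystals and trees: quasi-Kashiwara
operators, monoids of binary trees, and Robinson--Schensted-type
correspondences}, arXiv:1702.02998.

\bibitem{DFH} P. Diaconis, J. Fulman, S. Holmes, \emph{Analysis of casino shelf
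shuffling machines}, Ann. Appl. Probab. \textbf{23} (2013), 1692--1720.

\bibitem{G} I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of
skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{GLP} M. Gillespie, J. Levinson, K. Purbhoo, \emph{A crystal-like
structure on shifted tableaux}, arXiv:1706.09969.

\bibitem{HHLRU} J. Haglund, M. Haiman, N. Loehr, J. B. Remmel, A. Ulyanov,
\emph{A combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232.

\bibitem{KT97} D. Krob, J.-Y. Thibon, \emph{Noncommutative symmetric functions
IV: Quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin.
\textbf{6} (1997), 339--376.

\bibitem{KT99} D. Krob, J.-Y. Thibon, \emph{Noncommutative symmetric functions V:
A degenerate version of $U_q(gl_N)$}, Internat. J. Algebra Comput. \textbf{9}
(1999), 405--430.

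\bibitem{Kw} J.-H. Kwon, \emph{Crystal graphs for general linear Lie
superalgebras and quasi-symmetric functions}, arXiv:0710.0253.

\bibitem{MG} F. Maas-Gari\'epy, \emph{Quasicrystal structure of fundamental
quasisymmetric functions, and skeleton of crystals}, arXiv:2302.07694.

\bibitem{St85} J. R. Stembridge, \emph{A characterization of supersymmetric
polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\bibitem{St97} J. R. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer.
Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}

\end{document}
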